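\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\ }{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\BB}[2]{\mathbf B_{#1}+\delta\mathbf B_{#2}}

\begin{document}
\title{Smoothed Analysis of the Number of Maximal Points\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point of a finite set in $\R^d$ is \emph{maximal} if no other point of the set is at least as large in every coordinate. Let $M_n$ be the number of maxima among $n$ independent points, each drawn uniformly from the unit $L_p$ ball and then perturbed by uniform noise from the $L_q$ ball of radius $\delta$. D\'iaz and Golin found the order of $\E M_n$ in the plane when $p,q\in\{1,2,\infty\}$ or one of $p,q$ is infinite.

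We determine it for every $d\ge2$, all $p,q\in[1,\infty]$ and all $\delta\ge0$, with constants independent of $\delta$. We also prove that the variance has the same order as the mean and that $M_n$ is asymptotically normal, uniformly in $\delta$. These last two results remain true when the balls are replaced by any two convex bodies that are symmetric in the coordinate hyperplanes.
\end{abstract}

\section{Introduction}

The maximal points of a set, also known as its Pareto optima or its skyline, are defined by the coordinatewise order.

\begin{Definition}
For $x,y\in\R^d$ write $x\le y$ if $x_i\le y_i$ for all $i$. The point $y$ \emph{dominates} $x$ if $x\le y$ and $x\ne y$. A point of a finite set is \emph{maximal} if no point of the set dominates it.
\end{Definition}

Let $M_n$ count the maxima of $n$ IID points. Its behavior is well understood for several fixed distributions.
\begin{itemize}
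\item If the coordinates are independent and continuous, as in the cube, then $\E M_n=\Theta(\ln^{d-1}n)$ \cite{BS,BKST}. Central limit theorems for this case appear in \cite{Bar00,BDHT,BM}.
\item For the uniform distribution on an $L_p$ ball with $p<\infty$, $\E M_n=\Theta(n^{1-1/d})$ \cite{Dwyer}. Other convex regions are treated in \cite{Golin,Bar07}. Limit theorems for various regions appear in \cite{BHLT,LSY}.
\item Schreiber and Yukich \cite{SY} prove limit theorems for densities that vanish like a fixed power of the distance to a flat boundary, with dominance defined by a rotationally symmetric cone.
\end{itemize}

D\'iaz and Golin \cite{DG18,DG19} asked how $\E M_n$ changes when a uniform point of an $L_p$ ball is reported with a uniform $L_q$ error of size $\delta=\delta(n)$. (Perturbations of a worst-case point set, a different model, were studied in \cite{DS}.) The resulting density vanishes at the boundary of its support, at a rate that depends on both the location and $\delta$. By a case analysis they obtained the order of $\E M_n$ for $d=2$, when $p,q\in\{1,2,\infty\}$ or one of $p,q$ is infinite. Three of the four problems that close \cite{DG18} ask for all pairs $p,q$, for higher dimensions, and for limit theorems. This paper answers the first two and gives a central limit theorem for the third.

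Our starting point is that these densities are $1/d$-concave. This reduces the problem to estimating the measure of a single boundary layer. The layer is an analogue, with orthants in place of half-spaces, of the \emph{wet part} that B\'ar\'any and Larman \cite{BL} used for convex hulls. Our boxes play the role of the Macbeath regions in their work. The limit theorem uses general inequalities for Poisson functionals from \cite{LPS,ST}, and a strategy similar to that of \cite{BM} for the cube. The new ingredient there is a geometric estimate, Lemma~\ref{lem:nbhd}, that holds for all of our densities at once.

\section{Definitions and Results}

Throughout, $d\ge2$ and $n\ge n_0(d)$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants depend only on $d$ and, in statements about balls, on $p$ and $q$. They never depend on $n$ or $\delta$. The operations $|x|$, $x_+$, $x\wedge y$ and $x\vee y$ act coordinatewise. The unit vectors are $e_1,\dots,e_d$, and $\one=(1,\dots,1)$.

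\begin{Definition}
$B_p$ is the unit $L_p$ ball in $\R^d$. The distribution $\BB pq$ is that of $U+\delta V$, where $U$ and $V$ are independent and uniform in $B_p$ and $B_q$.
\end{Definition}

\begin{Definition}
A probability density $f$ is \emph{admissible} if it is invariant under sign changes of the coordinates, its support $D$ is a convex body, and $f^{1/d}$ is concave on $D$. For such an $f$, let $\mu$ be its measure, let $D_+=D\cap[0,\infty)^d$, and set
\[
F(x)=\mu\{y:y\ge x\},\qquad G(t)=\mu\{x\in D_+:F(x)\le t\},\qquad \Psi_n=nG(1/n).
\]
\end{Definition}

Let $K_1,K_2$ be convex bodies invariant under sign changes. The sum of independent uniform points of $K_1$ and $K_2$ has density
\begin{equation}\label{eq:conv}
f(x)=\frac{\vol\bigl(K_1\cap(x-K_2)\bigr)}{\vol K_1\,\vol K_2},
\end{equation}
which is admissible by the Brunn--Minkowski inequality. The uniform density on $K_1$ is also admissible. Hence $\BB pq$ is admissible for every $\delta\ge0$.

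Dividing all points by $\delta$ preserves dominance. As noted in \cite{DG18}, $M_n$ therefore has the same law under $\BB pq$ as under $\mathbf B_q+\delta^{-1}\mathbf B_p$, and it is enough to treat $\delta\le1$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Fix $d\ge2$ and $p,q\in[1,\infty]$. For $n$ points chosen from $\BB pq$ with $0\le\delta\le1$, $\E M_n$ has the order shown below. For $\delta>1$, use the entry for $(q,p,1/\delta)$.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{|c|l|c|c|}\hline
&&\text{(a) }\delta\le n^{-1/d}&\text{(b) }n^{-1/d}\le\delta\le1\\ \hline\hline
\text{(i)}&p=q=1&n^{1-1/d}&(n/\delta)^{\frac{d-1}{d+1}}\\ \hline
\text{(ii)}&p<\infty,\ 1<q<\infty&n^{1-1/d}&\bigl(n/\delta^{\frac{d+1}2}\bigr)^{\frac{2(d-1)}{3d+1}}\\ \hline
\text{(iii)}&p<\infty,\ q=\infty&n^{1-1/d}&(n/\delta^d)^{\frac{d-1}{2d}}\\ \hline
\text{(iv)}&1<p<\infty,\ q=1&n^{1-1/d}&(n/\delta^d)^{\frac{d-1}{2d}}+\bigl(n\delta^{\frac{d+1}2}\bigr)^{\frac{2(d-1)}{3d+1}}\\ \hline
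\text{(v)}&p=\infty,\ q<\infty&\multicolumn{2}{c|}{\ln^{d-1}n+\sum_{j=2}^d(n\delta^j)^{\frac{j-1}{2j+(d-j)/q}}}\\ \hline
\text{(vi)}&p=q=\infty&\multicolumn{2}{c|}{\ln^{d-1}n}\\ \hline
\end{array}
\]
\end{Theorem}

\noindent\emph{Observations.}
\begin{itemize}
\item For $d=2$ the table contains the main theorem of \cite{DG18}. It also shows that in the plane every exponent in $(1,\infty)$ behaves like $2$.
\item The two terms in row (iv) come from the vertices and from the facets of $\delta B_1$. They balance at $\delta=n^{-(d-1)/(d(5d+3))}$. For $d=2$ this is the threshold $n^{1/26}$ of \cite{DG18}, after inverting $\delta$.
\item Row (v) shows behavior that is absent in the plane. Term $j$ comes from the faces of the cube of codimension $j$, and for $j<d$ its exponent varies continuously with $q$. For $d=3$, the edges begin to contribute near $\delta=n^{-1/2}$ and the vertices overtake them at $\delta=n^{-(q+1)/(6q+3)}$.
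\end{itemize}

The second result concerns all admissible densities. Let $d_W$ be the Wasserstein distance, i.e., the supremum of $|\E\phi(X)-\E\phi(Y)|$ over $1$-Lipschitz $\phi$. Let $\mathcal N$ be a standard normal variable.

\begin{Theorem}\label{thm:clt}
For every admissible density, with constants depending only on $d$,
\begin{enumerate}
\item[(a)] $\E M_n\asymp\Psi_n$ and $\ln^{d-1}n\lesssim\Psi_n\lesssim n^{1-1/d}$;
\item[(b)] $\Var M_n\asymp\Psi_n$;
\item[(c)] $\displaystyle d_W\Bigl(\frac{M_n-\E M_n}{\sqrt{\Var M_n}},\mathcal N\Bigr)\lesssim\Psi_n^{-1/2}+n^{-1/(4d)}$.
\end{enumerate}
\end{Theorem}

In particular, the table also gives the order of the variance, and $M_n$ is asymptotically normal along every sequence $\delta(n)$.

\section{Basic Lemmas}\label{sec:basic}

In this section $f$ is any admissible density. The proofs are in Section~\ref{sec:basicproofs}. We will often use two elementary facts. First, if $y\in D$ and $|x|\le|y|$, then $x$ is a convex combination of sign changes of $y$, so $x\in D$ and $f(x)\ge f(y)$. Second, an outer normal of $D$ at a point with positive coordinates is nonnegative.

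\begin{Definition}
For $x\in D_+$ let
\[
\alpha_i(x)=\max\{t:x+te_i\in D\},\qquad \alpha=(\alpha_1,\dots,\alpha_d),\qquad A(x)=\prod_i\alpha_i(x).
\]
Each $\alpha_i$ is nonincreasing on $D_+$. Where $F(x)>0$, set $\ell(x)=1+\ln_+\frac1{nF(x)}$.
\end{Definition}

\begin{Lemma}[Shrinking]\label{lem:shrink}
Let $y,z\in D$, $w\in\R^d$ and $0<\lambda\le1$. Then
\[
f(\lambda y+(1-\lambda)z)\ge\lambda^df(y),\qquad F(\lambda w+(1-\lambda)z)\ge\lambda^{2d}F(w).
\]
\end{Lemma}

\begin{Lemma}[Box]\label{lem:box}
(a) For $x\in\R^d$, $F(|x|)\le F(x_+)\le F(x)\le2^dF(x_+)$.

\noindent(b) For $x\in D_+$, $x+\alpha(x)/d\in D$ and $F(x)\asymp f(x)A(x)$.
\end{Lemma}

\begin{Lemma}[Doubling]\label{lem:double}
If $0<t\le2^{-d}$ and $0<\lambda\le1$, then $\lambda^{d+1}G(t)\lesssim G(\lambda t)\lesssim\lambda^{1/(2d)}G(t)$.
\end{Lemma}

\begin{Corollary}\label{cor:mean}
$\E M_n\asymp\Psi_n$. Moreover, for fixed $a>0$, $m\ge0$ and real $n\ge2^d$,
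\[
n\int e^{-anF}\ell^m\,d\mu\lesssim\Psi_n\lesssim n\int_{D_+}(nF)^2e^{-anF}\,d\mu .
\]
\end{Corollary}

Every lower bound in Theorem~\ref{thm:main} comes from the next lemma.

\begin{Lemma}[Lower Bound]\label{lem:lb}
Let $Y\subset D_+$ be a graph $\{y(x')=(y_1(x'),x'):x'\in Y'\}$ over a set $Y'\subset\R^{d-1}$. If $F\gtrsim1/n$ on $Y$, then
\[
\Psi_n\gtrsim\int_{Y'}\frac{dx'}{\prod_{i\ge2}\alpha_i(y(x'))}.
\]
\end{Lemma}

For upper bounds we sort points by the shape of their boxes.

\begin{Definition}
Suppose $D\subset[-2,2]^d$. Let $\Omega$ be the set of interior points of $D_+$ at which $\alpha_1=\min_i\alpha_i$. For $h\in\{2,1,\frac12,\dots\}$ and $s=(s_2,\dots,s_d)\in\{1,2,4,\dots\}^{d-1}$, set $S=\prod_is_i$ and define the \emph{cell}
\[
\Omega(h,s)=\{x\in\Omega:\ h/2<\alpha_1\le h,\ \ s_i\le\alpha_i/\alpha_1<2s_i\text{ for }i\ge2\}.
\]
For $X\subset D_+$ let $\Psi_n(X)=n\mu\{x\in X:F(x)\le1/n\}$.
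\end{Definition}

\begin{Lemma}[Upper Bound]\label{lem:ub}
Suppose $D\subset[-2,2]^d$.
\begin{enumerate}
\item[(a)] $\Psi_n(X)\lesssim\int_X\min(nf,1/A)\,dx$.
\item[(b)] The cell $\Omega(h,s)$ has volume $\lesssim h$, and $A\asymp h^dS$ on it.
\item[(c)] Fix $a,b\ge0$ with $b(d-1)<a+1$. If $X\subset\Omega$ and $f\lesssim Hh^aS^b$ on every $X\cap\Omega(h,s)$, then $\Psi_n(X)\lesssim(nH)^{(d-1)/(a+d)}$.
\end{enumerate}
\end{Lemma}

\begin{Corollary}\label{cor:range}
$\ln^{d-1}n\lesssim\Psi_n\lesssim n^{1-1/d}$.
\end{Corollary}

Corollaries \ref{cor:mean} and \ref{cor:range} give Theorem~\ref{thm:clt}(a). Row (vi) of Theorem~\ref{thm:main}, and row (v) with $\delta=0$, are the classical case of independent coordinates \cite{BS,BKST}. It remains to estimate $\Psi_n$ in the other cases.

\section{The General Approach}

\subsection{A Simple Example: Small $\delta$}

We first derive column (a) of rows (i)--(iv). Let $p<\infty$ and $\delta\le n^{-1/d}$. The upper bound is in Corollary~\ref{cor:range}. For the lower bound we use the patch
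\[
\Gamma_p=\{u\in\partial B_p:\ u_1/2\le u_i\le u_1\text{ for all }i\}.
\]
It is a graph over a set of $(d-1)$-volume $\asymp1$. At $u\in\Gamma_p$ all $u_i\asymp1$, and the outer normal $\theta=(u_i^{p-1})_i$ has all $\theta_i\asymp1$ and $\theta_1=\max_i\theta_i$.

Set $h=dn^{-1/d}\le1/2$ and let $y=(1-h)u$ with $u\in\Gamma_p$. Since $\delta B_q\subset hB_p$, we have $f(y)=1/\vol B_p$ and $B_p\subset D\subset(1+h)B_p$. Hence $\alpha_i(y)\ge h$ and $\theta_i\alpha_i(y)\le2h\,\theta\cdot u$, so $\alpha_i(y)\asymp h$. Lemma~\ref{lem:box} gives $F(y)\asymp h^d\asymp1/n$. Lemma~\ref{lem:lb} then gives $\Psi_n\gtrsim h^{1-d}\asymp n^{1-1/d}$.

\subsection{The General Approach}

The remaining entries are each derived in three steps. We first estimate $f$ in terms of the lengths $\alpha_i$. We then exhibit a patch on which $F\gtrsim1/n$ and apply Lemma~\ref{lem:lb}. Finally we sum Lemma~\ref{lem:ub}(a) over cells. The last step uses the following bound on two geometric series: for $P,Q>0$ and fixed $u,v>0$,
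\begin{equation}\label{eq:sum}
\sum_{h\in2^{\mathbb Z}}\min(Ph^u,Qh^{-v})\lesssim P^{\frac v{u+v}}Q^{\frac u{u+v}}.
\end{equation}

\section{Proofs of Basic Lemmas}\label{sec:basicproofs}

\begin{proof}of Lemma~\ref{lem:shrink}.
The first inequality follows from the concavity of $f^{1/d}$. The map $y\mapsto\lambda y+(1-\lambda)z$ has Jacobian $\lambda^d$ and sends $\{y\in D:y\ge w\}$ into $\{y:y\ge\lambda w+(1-\lambda)z\}$. This gives the second.
\end{proof}

\begin{proof}of Lemma~\ref{lem:box}.
(a) The first two inequalities are monotonicity. If $x$ has $k$ negative coordinates, then by symmetry $F(x)\le\mu\{y:y_i\ge x_i\text{ whenever }x_i\ge0\}=2^kF(x_+)$.

(b) The set $\{y\in D:y\ge x\}$ lies in the box $[x,x+\alpha]$, and $f\le f(x)$ on it. So $F\le fA$. The point $x+\alpha/d$ is the average of the points $x+\alpha_ie_i$, so it lies in $D$. By Lemma~\ref{lem:shrink}, $f\ge2^{-d}f(x)$ on $[x,x+\alpha/(2d)]$. So $F\ge(4d)^{-d}fA$.
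\end{proof}

\begin{proof}of Lemma~\ref{lem:double}.
Fix $z\in\partial D$ with positive coordinates and an outer normal $\theta\ge0$ at $z$. For $s\in[0,1]$ set
\[
x(s)=(1-s)z,\qquad\varphi(s)=F(x(s)),\qquad m(s)=\int_0^sf(x(r))(1-r)^{d-1}\,dr .
\]
The function $\varphi$ increases continuously and strictly from $0$ to $2^{-d}$. Let $s(t)$ be its inverse. In polar coordinates, $G(t)$ is the integral of $m(s(t))$ over $z$, against a measure that does not depend on $t$.

Lemma~\ref{lem:shrink} gives $\varphi(\lambda s)\ge\lambda^{2d}\varphi(s)$. Choose $i$ with $\theta_iz_i\ge\theta\cdot z/d$. Then
\[
\alpha_i(x(\lambda s))\le\lambda s\,\theta\cdot z/\theta_i\le d\lambda sz_i\le d\lambda\,\alpha_i(x(s)).
\]
Since $f$ and the other $\alpha_j$ are monotone, Lemma~\ref{lem:box}(b) gives $\varphi(\lambda s)\lesssim\lambda\varphi(s)$. Thus
\[
c\lambda\,s(t)\le s(\lambda t)\le\lambda^{1/(2d)}s(t).
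\]
It now suffices to show that $\lambda^{d+1}m(s)\le m(\lambda s)\lesssim\lambda m(s)$. The left inequality follows from $f(x(\lambda r))\ge\lambda^df(x(r))$ and a change of variable. For the right one we may assume $\lambda\le1/4$. Then $m(\lambda s)\le\lambda sf(x(\lambda s))$, while integrating over $[s/4,s/2]$ gives $m(s)\gtrsim sf(x(\lambda s))$.
\end{proof}

\begin{proof}of Corollary~\ref{cor:mean}.
By Lemma~\ref{lem:box}(a), $\mu\{F\le t\}\le2^dG(t)$. Also, $G$ is constant on $[2^{-d},\infty)$. So Lemma~\ref{lem:double} gives
\[
n\mu\{F\le u/n\}\lesssim(u^{1/(2d)}+u^{d+1})\Psi_n\qquad(u>0).
\]
Summing over the shells $2^{k-1}<nF\le2^k$, $k\in\mathbb Z$, proves the first integral bound. For a small constant $c$, Lemma~\ref{lem:double} gives $G(c/n)\le G(1/n)/2$. So the shell $c<nF\le1$ proves the second.

Finally, $\E M_n=n\int(1-F)^{n-1}d\mu$. The integrand is at most $e^{-nF/2}$, and it is at least $1/e$ where $F\le1/n$.
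\end{proof}

\begin{proof}of Lemma~\ref{lem:lb}.
Choose $t\asymp1/n$ with $t\le1/n$ and $F\ge t$ on $Y$. Move from $y\in Y$ in direction $e_1$. The function $F$ is continuous and vanishes where the line leaves $D$, so we meet a point $x$ with $F(x)=t$. On the segment from $x$ to $x+\alpha_1(x)e_1/2$ we have $F\le1/n$ and $f\ge2^{-d}f(x)$. The integral of $f$ along this segment is at least a constant times
\[
f(x)\alpha_1(x)\gtrsim\frac t{\prod_{i\ge2}\alpha_i(x)}\ge\frac t{\prod_{i\ge2}\alpha_i(y)}.
\]
Now integrate over $x'$.
\end{proof}

\begin{proof}of Lemma~\ref{lem:ub}.
(a) Where $F\le1/n$, Lemma~\ref{lem:box}(b) gives $nf\lesssim1/A$.

(b) Every line parallel to $e_1$ meets the cell in a set of length at most $h$. The estimate for $A$ holds by definition.

(c) By (a), (b) and \eqref{eq:sum},
\[
\Psi_n(X)\lesssim\sum_s\sum_h\min\bigl(nHh^{a+1}S^b,\ h^{1-d}S^{-1}\bigr)\lesssim(nH)^{\frac{d-1}{a+d}}\sum_sS^{\frac{(b+1)(d-1)}{a+d}-1}.
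\]
The last exponent is negative, so the sum converges.
\end{proof}

\begin{proof}of Corollary~\ref{cor:range}.
Rescaling the axes does not change $\Psi_n$, so assume that every $e_i\in\partial D$. Then $B_1\subset D\subset B_\infty$. Since $f\ge2^{-d}f(0)$ on $D/2$, we have $f\le f(0)\lesssim1$. Apply Lemma~\ref{lem:ub}(c) with $a=b=0$, once for each coordinate in the role of the first. This gives the upper bound.

For the lower bound, choose $x_d,x_{d-1},\dots,x_2$ in turn by
\[
x_i=(1-r_i)b_i,\qquad b_i=\alpha_i(0,\dots,0,x_{i+1},\dots,x_d),\qquad n^{-1/(2d^2)}\le r_i\le1,
\]
and let $y=(0,x_2,\dots,x_d)$. Each step replaces the current point $w$ by $r_iw+(1-r_i)(w+b_ie_i)$. So Lemma~\ref{lem:shrink} gives $F(y)\ge F(0)\prod_ir_i^{2d}\ge2^{-d}/n$. Also $\alpha_i(y)\le r_ib_i$. Apply Lemma~\ref{lem:lb} and integrate over $x_2,x_3,\dots,x_d$ in that order. This gives $\Psi_n\gtrsim\prod_{i\ge2}\int dr_i/r_i\asymp\ln^{d-1}n$.
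\end{proof}

\section{Analysis of $\BB pq$ in Rows (i)--(iii)}\label{sec:rows}

This section proves column (b) of rows (i)--(iii), so $p<\infty$ and $n^{-1/d}\le\delta\le1$. Set
\[
(a,b)=(1,0),\qquad\bigl(\tfrac{d+1}2,\tfrac12\bigr),\qquad(d,1)
\]
in rows (i), (ii), (iii) respectively. In all three rows the claim is $\Psi_n\asymp(n/\delta^a)^{(d-1)/(a+d)}$.

Let $\Omega^*=\{x\in\operatorname{int}D:x_1\ge x_i>0\text{ for all }i\}$. By permutation symmetry, $\Psi_n\le d\,\Psi_n(\Omega^*)$. For $x\in\Omega^*$ and $t\ge0$, the point $x+te_i$ is a convex combination of $x+te_1$ and its image under the exchange of coordinates $1$ and $i$. Hence $\alpha_i\ge\alpha_1$, i.e., $\Omega^*\subset\Omega$.

We need three geometric lemmas. They apply to row (iv) as well, and they are proved at the end of the section. Let $r'$ denote the conjugate exponent of $r$. For $1<r<\infty$, the point of $\partial B_r$ with outer normal $\theta\ge0$ has coordinates
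\begin{equation}\label{eq:star}
v_i^*=\bigl(\theta_i/\|\theta\|_{r'}\bigr)^{r'-1}.
\end{equation}

\begin{Lemma}\label{lem:inner}
Let $u\in\partial B_p$ and $v\in\partial B_q$ be nonnegative points with a common outer normal $\theta$, where all $\theta_i\asymp1$. Let $0<h\le\delta/2$ and $y=(1-h)u+(\delta-h)v$.
\begin{enumerate}
\item[(a)] $\alpha_i(y)\asymp h$ for all $i$, and $f(y)\gtrsim(h/\delta)^d$.
\item[(b)] If $q<\infty$ and all $u_i,v_i\asymp1$, then $f(y)\gtrsim\delta^{-d}h\,\omega^{d-1}$. Here $\omega=\delta$ in row (i), $\omega=\sqrt{h\delta}$ in row (ii), and $\omega=\min(\sqrt h,\delta)$ in row (iv).
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:normal}
For each $x\in\Omega^*\cap\Omega(h,s)$ there is a $\theta$ with $\theta_1=1\ge\theta_i\gtrsim1/s_i$ such that every decomposition $x=u+\delta v$ with $u\in B_p$, $v\in B_q$ satisfies
\[
\theta\cdot u\ge\|\theta\|_{p'}-dh,\qquad\theta\cdot v\ge\|\theta\|_{q'}-dh/\delta .
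\]
\end{Lemma}

\begin{Lemma}\label{lem:cap}
Let $\theta_1=1\ge\theta_i>0$, and let $v\in B_r$ satisfy $\theta\cdot v\ge\|\theta\|_{r'}-t$. Then for every $i$,
\[
(1-\theta_i)|v_i|\le t\ \ (r=1),\qquad\theta_i(v_i-v_i^*)^2\lesssim t\ \ (1<r<\infty),\qquad\theta_i|1-v_i|\le t\ \ (r=\infty).
\]
\end{Lemma}

\begin{Lemma}\label{lem:rowsLB}
In rows (i)--(iii), $\Psi_n\gtrsim(n/\delta^a)^{(d-1)/(a+d)}$. The same bound with $a=d$ holds in row (iv).
\end{Lemma}
\begin{proof}
Set $h=\frac12(\delta^a/n)^{1/(a+d)}$. Since $\delta\ge n^{-1/d}$, we have $h\le\delta/2$. It suffices to find a graph, over a set of volume $\asymp1$, made of points $y$ as in Lemma~\ref{lem:inner} with $f(y)\gtrsim(h/\delta)^a$. For then $F(y)\gtrsim h^{a+d}/\delta^a\asymp1/n$, and Lemma~\ref{lem:lb} gives $\Psi_n\gtrsim h^{1-d}$.

Unless both $p$ and $q$ lie in $(1,\infty)$, let $u$ range over $\Gamma_p$ and keep $v$ fixed. In row (iii) take $v=\one$, and in row (iv) take $v=e_1$. In both cases Lemma~\ref{lem:inner}(a) applies. If $p=1$ and $q<\infty$, take $v=d^{-1/q}\one$ and use Lemma~\ref{lem:inner}(b).

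Now let $1<p,q<\infty$. For $x'\in[\frac1{8d},\frac1{4d}]^{d-1}$, let $y=(y_1,x')$ be the boundary point of $(1-h)B_p+(\delta-h)B_q$ with $y_1>0$. This body contains $\frac12B_1$, so $y_1\ge1/4$. Write $y=(1-h)u+(\delta-h)v$, where $u$ and $v$ have a common normal $\theta\ge0$ with $\max_i\theta_i=1$. Since all $y_i\gtrsim1$, \eqref{eq:star} forces all $\theta_i\asymp1$, and hence all $u_i,v_i\asymp1$. So Lemma~\ref{lem:inner}(b) applies.
\end{proof}

\begin{Lemma}
In rows (i)--(iii), $\Psi_n\lesssim(n/\delta^a)^{(d-1)/(a+d)}$.
\end{Lemma}
\begin{proof}
Let $x\in\Omega^*\cap\Omega(h,s)$ and take $\theta$ from Lemma~\ref{lem:normal}. By \eqref{eq:conv},
\[
f(x)\asymp\vol\{v\in B_q:x-\delta v\in B_p\}.
\]
On this set $\theta\cdot v$ lies in an interval of length $dh/\delta$. For $i\ge2$, the coordinate $v_i$ lies in an interval of length $O(1)$ in row (i). By Lemma~\ref{lem:cap}, it lies in one of length $O(\sqrt{hs_i/\delta})$ in row (ii) and $O(hs_i/\delta)$ in row (iii). The map $v\mapsto(\theta\cdot v,v_2,\dots,v_d)$ preserves volume, so $f(x)\lesssim\delta^{-a}h^aS^b$. In each row $b(d-1)<a+1$, so Lemma~\ref{lem:ub}(c) applies.
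\end{proof}

We now prove the three geometric lemmas.
\medskip

\begin{proof}of Lemma~\ref{lem:inner}.
(a) For $z\in hB_1$, we have $(1-h)u+z\in B_p$ and $(\delta-h)v-z\in\delta B_q$. So \eqref{eq:conv} gives $f(y)\gtrsim(h/\delta)^d$, and also $\alpha_i(y)\ge h$. The supporting hyperplane of $D$ at $u+\delta v$ gives $\theta_i\alpha_i(y)\le h\,\theta\cdot(u+v)\lesssim h$.

(b) Near $u$, the norm $\|\cdot\|_p$ has bounded second derivatives, and it is linear if $p=1$. Its gradient at $u$ is parallel to $\theta$. So for $w\perp\theta$ with $\|w\|_2\le c$ we have $\|u+w\|_p\le1+C\|w\|_2^2$, with $C=0$ if $p=1$. The same holds for $v$ and $q$. By homogeneity, if $w\perp\theta$ and $\|w\|_2\le c'\omega$ for a small constant $c'$, then
\[
\|(1-h)u+w\|_p\le1-h/2,\qquad\|(\delta-h)v-w\|_q\le\delta-h/2 .
\]
Hence $B_p\cap(y-\delta B_q)$ contains $(1-h)u+w+\frac h2B_1$ for every such $w$. Its volume is therefore $\gtrsim h\omega^{d-1}$.
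\end{proof}

\begin{proof}of Lemma~\ref{lem:normal}.
Let $\nu^{(i)}\ge0$ be an outer normal of $D$ at $x+\alpha_ie_i$. Since $x$ is interior, $\nu^{(i)}_i>0$, and we normalize so that $\nu^{(i)}_i\alpha_i=\alpha_1$. Then $\nu^{(i)}\cdot(y-x)\le\alpha_1$ for all $y\in D$. The sum $\theta=\sum_i\nu^{(i)}$ satisfies
\begin{equation}\label{eq:theta}
\theta_i\ge\alpha_1/\alpha_i,\qquad\max_{y\in D}\theta\cdot(y-x)\le d\alpha_1 .
\end{equation}
Exchange $\theta_1$ with the largest coordinate of $\theta$. Both are at least $1$, so the first inequality is preserved. The second is preserved because $D$ is permutation invariant and $x_1$ is the largest coordinate of $x$. Taking $y=x+\alpha_1e_1$ in \eqref{eq:theta} shows that $1\le\theta_1\le d$. Divide $\theta$ by $\theta_1$. Then $\theta_i\gtrsim1/s_i$ and
\[
(\|\theta\|_{p'}-\theta\cdot u)+\delta(\|\theta\|_{q'}-\theta\cdot v)=\max_{y\in D}\theta\cdot(y-x)\le dh .
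\]
Both terms on the left are nonnegative.
\end{proof}

\begin{proof}of Lemma~\ref{lem:cap}.
For $r=1$ we have $t\ge1-\theta\cdot v\ge\sum_i(1-\theta_i)|v_i|$. For $r=\infty$ we have $t\ge\sum_i\theta_i(1-v_i)$.

Let $1<r<\infty$ and $g(z)=|z|^r/r$, so that $g'(v_i^*)=(v_i^*)^{r-1}=\theta_i/\|\theta\|_{r'}\asymp\theta_i$. The nonnegative numbers
\[
\Delta_i=g(v_i)-g(v_i^*)-g'(v_i^*)(v_i-v_i^*)
\]
have sum at most $t$. Writing $\epsilon=v_i-v_i^*$,
\[
\Delta_i=(r-1)\,\epsilon^2\int_0^1(1-\sigma)\,|v_i^*+\sigma\epsilon|^{r-2}\,d\sigma .
\]
If $r\le2$, the integral is at least $1/2$. Let $r>2$. Then $|v_i^*+\sigma\epsilon|\ge v_i^*/2$ on $[0,\frac18]$ if $|\epsilon|\le4v_i^*$, and on $[\frac12,\frac34]$ otherwise. So the integral is $\gtrsim(v_i^*)^{r-2}\ge(v_i^*)^{r-1}$. In both cases $\Delta_i\gtrsim\theta_i\epsilon^2$.
\end{proof}

\section{Analysis of $\BB p1$}

This section proves entry (iv)(b), so $1<p<\infty$, $q=1$ and $n^{-1/d}\le\delta\le1$. For $0\le k\le d-1$ set
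\[
\gamma_k=\frac{d-1}{2d-k/2}<1,\qquad N_k=\delta^k(n/\delta^d)^{\gamma_k}.
\]
The two terms in the table are $N_0$ and $N_{d-1}$.

\begin{Lemma}
$\Psi_n\gtrsim N_0+N_{d-1}$.
\end{Lemma}
\begin{proof}
Lemma~\ref{lem:rowsLB} gives $\Psi_n\gtrsim N_0$. Set $h=\frac12(\delta^d/n)^{2/(3d+1)}$, so that $N_{d-1}\asymp(\delta/h)^{d-1}$. If $h>\delta^2/2$, then $N_{d-1}\lesssim\delta^{1-d}\le N_0$ and we are done.

Otherwise apply Lemma~\ref{lem:inner}(b) with $u=d^{-1/p}\one$ and $v$ ranging over $\Gamma_1$. Here $\omega=\sqrt h$, so $F(y)\gtrsim\delta^{-d}h^{(3d+1)/2}\asymp1/n$. The points $y$ form a graph over a set of volume $\asymp\delta^{d-1}$. Lemma~\ref{lem:lb} gives $\Psi_n\gtrsim(\delta/h)^{d-1}$.
\end{proof}

\begin{Lemma}
$\Psi_n\lesssim N_0+N_{d-1}$.
\end{Lemma}
\begin{proof}
Let $x\in\Omega^*\cap\Omega(h,s)$, take $\theta$ from Lemma~\ref{lem:normal}, and put $r_i=x_1-x_i\in[0,2]$ for $i\ge2$.

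\emph{The density.} In a decomposition $x=u+\delta v$, apply Lemma~\ref{lem:cap} to both $u$ and $v$. It confines $\delta v_i$ to an interval of length $O(W_i)$, where
\[
W_i=\min\Bigl(\delta,\ \frac h{1-\theta_i},\ \sqrt{h/\theta_i}\Bigr)\lesssim\min(\delta,\sqrt h).
\]
Also $\theta\cdot\delta v$ lies in an interval of length $dh$. So $f(x)\lesssim\delta^{-d}h\prod_{i\ge2}W_i$.

Next we claim that $r_i\le C_0(\delta+\sqrt h+1-\theta_i)$ for a constant $C_0$. This is trivial if $\theta_i\le1/2$. Otherwise, Lemma~\ref{lem:cap} puts $u_1$ and $u_i$ within $O(\sqrt h)$ of the corresponding values in \eqref{eq:star}, and those two values differ by $O(1-\theta_i)$. Since $r_i\le u_1-u_i+2\delta$, the claim follows.

Set $\rho=2C_0(\delta+\sqrt h)$, $I=\{i\ge2:r_i\le\rho\}$ and $k=|I|$. For $i\in I$ we use $W_i\lesssim\delta\sqrt h/\rho$. For $i\notin I$, the claim gives $1-\theta_i\gtrsim r_i$, so $W_i\lesssim h/r_i$.

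\emph{The subdivision.} Split $\Omega^*\cap\Omega(h,s)$ according to $I$ and to the ranges $R_i/2<r_i\le R_i$ for $i\notin I$, where $R_i\in\{2,1,\frac12,\dots\}$. Let $R=\prod_{i\notin I}R_i$. On a piece,
\[
f\lesssim\delta^{k-d}h^{d-k/2}/(\rho^kR).
\]
The $r_i$ are constant along lines parallel to $\one$. If $x$ and $x+t\one$ both lie in $D_+$, then $\alpha_1(x)\ge t$, so on each such line $x_1$ varies by at most $h$ within the piece. The piece therefore has volume $\lesssim h\rho^kR$. By Lemma~\ref{lem:ub}(a) and (b), its contribution to $\Psi_n$ is at most a constant times
\[
\min\bigl(n\delta^{k-d}h^{d+1-k/2},\ \rho^kh^{1-d}R/S\bigr).
\]

\emph{The sum.} Fix $I$, the $R_i$ and $s$. When $h\le\delta^2$ we have $\rho\asymp\delta$, and by \eqref{eq:sum} these $h$ contribute $\lesssim N_k(R/S)^{1-\gamma_k}$. When $h>\delta^2$, the minimum is $\lesssim\min(n\delta^{-d}h^{d+1},h^{1-d}R/S)$, and these $h$ contribute $\lesssim N_0(R/S)^{1-\gamma_0}$. The sums over the $R_i$ and $s$ converge, so $\Psi_n\lesssim\sum_kN_k$.

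Finally, $\gamma_k$ is convex in $k$ and $n/\delta^d\ge1$. So $\ln N_k$ is convex in $k$, and $N_k\le\max(N_0,N_{d-1})$.
\end{proof}

\section{Analysis of $\BB\infty q$}

This section proves row (v), so $p=\infty$, $q<\infty$ and $0<\delta\le1$. Here $D_+=\{x\ge0:\|(x-\one)_+\|_q\le\delta\}$. For $x\in D_+$ set
\[
\xi=(x-\one)_+/\delta,\qquad J=\{i:\xi_i>0\},\qquad\tau=1-\|\xi\|_q^q,\qquad\beta_i=(\xi_i^q+\tau)^{1/q}-\xi_i .
\]
Thus $\beta_i$ is the distance from $\xi$ to $\partial B_q$ in direction $e_i$, and $\beta_i=\tau^{1/q}$ for $i\notin J$. Write $\zeta_j=2j+(d-j)/q$.

\begin{Lemma}\label{lem:cube}
$\alpha_i(x)=\delta\beta_i+(1-x_i)_+$ and $f(x)\asymp\prod_i\beta_i$. If $J\ne\emptyset$, then $\min_{i\in J}\beta_i\asymp\tau$.
\end{Lemma}
\begin{proof}
The formula for $\alpha_i$ follows from the description of $D_+$. Since $x\ge0$ and $\delta\le1$, every $v\in B_q$ satisfies $x-\delta v\ge-\one$. So $f(x)\asymp\vol\{v\in B_q:v\ge(x-\one)/\delta\}$. Lemma~\ref{lem:box}, applied to the uniform density on $B_q$, shows that this is $\asymp\prod_i\beta_i$.

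For the last claim, $\tau/q\le\beta_i\le\tau(\xi_i^q+\tau)^{1/q-1}$, and the largest $\xi_i$ satisfies $\xi_i^q+\tau\ge1/d$.
\end{proof}

\begin{Lemma}
$\Psi_n\gtrsim\ln^{d-1}n+\sum_{j=2}^d(n\delta^j)^{(j-1)/\zeta_j}$.
\end{Lemma}
\begin{proof}
The logarithmic term comes from Corollary~\ref{cor:range}, and it dominates every term with $n\delta^j<1$. Let $j\ge2$ with $n\delta^j\ge1$, and set $\eta=\frac12(n\delta^j)^{-1/\zeta_j}$. Let $v$ range over the patch $\Gamma_q$ in $\R^j$. Consider the points $y$ with
\[
y_i=1+\delta(1-\eta)v_i\quad(i\le j),\qquad 0\le y_i\le1/2\quad(i>j).
\]
They form a graph over a set of volume $\asymp\delta^{j-1}$. At these points $\tau\asymp\eta$. For $i\le j$ we have $\beta_i\asymp\eta$ and $\alpha_i\asymp\delta\eta$. For $i>j$ we have $\beta_i\asymp\eta^{1/q}$ and $\alpha_i\asymp1$. Hence $F\asymp\delta^j\eta^{\zeta_j}\asymp1/n$, and Lemma~\ref{lem:lb} gives $\Psi_n\gtrsim\eta^{1-j}$.
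\end{proof}

\begin{Lemma}
$\Psi_n\lesssim\ln^{d-1}n+\sum_{j=2}^d(n\delta^j)^{(j-1)/\zeta_j}$.
\end{Lemma}
\begin{proof}
Fix $J$, let $X_J$ be the corresponding part of $D_+$, and put $j=|J|$ and $k=d-j$. On $X_J$ use the coordinates $\xi_i$ for $i\in J$ and $t_i=1-x_i\in[0,1]$ for $i\notin J$. Set
\[
V=\prod_{i\in J}\beta_i,\qquad\lambda=n\delta^jV^2\tau^{k/q}.
\]
Neither depends on the $t_i$. By Lemmas \ref{lem:box} and \ref{lem:cube}, $f\asymp V\tau^{k/q}$ and $nF\gtrsim\lambda\prod t_i$. By the standard formula for the distribution of a product of uniform variables,
\[
\lambda\cdot\vol\Bigl\{t\in[0,1]^k:\lambda\prod t_i\le C\Bigr\}\lesssim\chi(\lambda):=\min\bigl(\lambda,\ (1+\ln_+\lambda)^{(k-1)_+}\bigr).
\]
Therefore
\begin{equation}\label{eq:XJ}
\Psi_n(X_J)\lesssim\int\frac{\chi(\lambda)}V\,d\xi ,
\end{equation}
where the integral is over the positive part of the unit $L_q$ ball of $\R^J$.

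\emph{Case $j=0$.} Here $V=1$ and $\lambda=n$, so the bound is $\chi(n)\lesssim\ln^{d-1}n$.

\emph{Case $j=1$.} Here $V=1-\xi\asymp\tau$, so $\lambda\lesssim nV^{\zeta_1}$. The bound is $\lesssim\int_0^n\chi(\lambda)\,d\lambda/\lambda\lesssim\ln^{d-1}n$.

\emph{Case $j\ge2$.} Split the ball of $\R^J$ into cells, with the $\beta_i$ in the role of the $\alpha_i$. By Lemmas \ref{lem:ub}(b) and \ref{lem:cube}, a cell has volume $\lesssim h$, and on it $V\asymp h^jS$, $\tau\asymp h$ and $\lambda\asymp n\delta^jS^2h^{\zeta_j}$. Let $\kappa=1/(4d)$. Then $\chi(\lambda)\lesssim\min(\lambda,\lambda^\kappa)$ and $\kappa\zeta_j<j-1<\zeta_j$. So \eqref{eq:XJ} and \eqref{eq:sum} give
\[
\Psi_n(X_J)\lesssim\sum_s\frac1S\sum_hh^{1-j}\min(\lambda,\lambda^\kappa)\lesssim(n\delta^j)^{(j-1)/\zeta_j}\sum_sS^{2(j-1)/\zeta_j-1}.
\]
The last sum converges because $\zeta_j\ge2j$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

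\section{Analysis of the Fluctuations}

This section proves Theorem~\ref{thm:clt}(b) and (c) for an arbitrary admissible density. We treat a Poisson sample first and then return to samples of fixed size. Two added points $x,y$ can interact only if $x\wedge y$ is undominated. The next lemma shows that few points $y$ can interact with a given $x$. Its proof is at the end of the section.

\begin{Lemma}\label{lem:nbhd}
If $F(x)>0$ and $t>0$, then
\[
\mu\{y:F(x\wedge y)\le t\}\lesssim t\Bigl(1+\ln_+\frac t{F(x)}\Bigr)^d .
\]
\end{Lemma}

Let $\Lambda=n\mu$, where $n$ may now be real. Call a function $g\ge0$ on $\{F>0\}$ \emph{localized} if $g\le Ce^{-cnF}\ell^m$ for constants $C,c,m>0$ that depend only on $d$. Sums, products and fixed positive powers of localized functions are localized.

\begin{Corollary}\label{cor:loc}
If $g$ is localized, then $\int g\,d\Lambda\lesssim\Psi_n$, and $x\mapsto\int g(x\wedge y)\,d\Lambda(y)$ is localized.
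\end{Corollary}
\begin{proof}
The first claim is in Corollary~\ref{cor:mean}. Since $F(x\wedge y)\ge F(x)$,
\[
g(x\wedge y)\le C\ell(x)^me^{-cnF(x)/2}\,e^{-cnF(x\wedge y)/2}.
\]
By Lemma~\ref{lem:nbhd}, the $\Lambda$-integral over $y$ of the last factor is
\[
\frac c2\int_0^\infty e^{-cu/2}\,\Lambda\{y:nF(x\wedge y)\le u\}\,du\lesssim\ell(x)^d .
\]
\end{proof}

Let $\mathcal P$ be a Poisson process with intensity $\Lambda$ and let $M=M(\mathcal P)$ be its number of maxima. Define $\nabla_xM=M(\mathcal P\cup\{x\})-M(\mathcal P)$ and $\nabla^2_{x,y}M=\nabla_y\nabla_xM$, and put
\[
\sigma^2=\Var M,\qquad J_1=\int\E(\nabla_xM)^2\,d\Lambda,\qquad J_2=\iint\E(\nabla^2_{x,y}M)^2\,d\Lambda^2 .
\]
Besides the Mecke formula \cite{LP}, we use two published results. They hold for any square-integrable Poisson functional with $0<J_1<\infty$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} and its reverse \cite[Theorem 1.1]{ST} state that
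\begin{equation}\label{eq:poincare}
\frac{4J_1}{(2+J_2/J_1)^2}\le\sigma^2\le J_1 .
\end{equation}
The second order Poincar\'e inequality \cite[Theorem 1.1]{LPS} states that
\begin{equation}\label{eq:lps}
d_W\Bigl(\frac{M-\E M}\sigma,\mathcal N\Bigr)\le\frac{4\sqrt{T_1}+\sqrt{T_2}}{\sigma^2}+\frac{T_3}{\sigma^3},
\end{equation}
where
\begin{align*}
T_1&=\iiint\bigl[\E(\nabla_xM)^2(\nabla_yM)^2\bigr]^{1/2}\bigl[\E(\nabla^2_{x,z}M)^2(\nabla^2_{y,z}M)^2\bigr]^{1/2}d\Lambda^3,\\
T_2&=\iiint\E(\nabla^2_{x,z}M)^2(\nabla^2_{y,z}M)^2\,d\Lambda^3,\qquad T_3=\int\E|\nabla_xM|^3\,d\Lambda .
\end{align*}

Let $I_x$ be the indicator that no point of $\mathcal P$ dominates $x$. Let $N_x$ be the number of maxima of $\mathcal P$ that $x$ dominates, and let $Z_x=I_x+N_x$. For $x\ne y$, almost surely,
\[
\nabla_xM=I_x-N_x,\qquad\nabla^2_{x,y}M=N_{x\wedge y}-I_{x\wedge y}\,\mathbb I\{x\le y\text{ or }y\le x\}.
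\]
In particular, $|\nabla_xM|\le Z_x$ and $|\nabla^2_{x,y}M|\le Z_{x\wedge y}$.

\begin{Lemma}\label{lem:moments}
The function $g(x)=(\E Z_x^4)^{1/4}$ is localized, and $J_1,J_2,T_1,T_2,T_3\lesssim\Psi_n$.
\end{Lemma}
\begin{proof}
We have $\E I_x=e^{-nF(x)}$. Points $z_1,\dots,z_k$ are all undominated with probability at most $\exp(-n\sum_iF(z_i)/k)$, and $z\le x$ implies $z=x\wedge z$. So by the Mecke formula, the $k$th factorial moment of $N_x$ is at most
\[
\Bigl(\int e^{-nF(x\wedge z)/k}\,d\Lambda(z)\Bigr)^k.
\]
For $k\le4$ this is localized by Corollary~\ref{cor:loc}. Hence $g$ is localized.

H\"older's inequality and Corollary~\ref{cor:loc} now bound $J_1$, $J_2$, $T_3$, and also
\[
T_2\le\int\Bigl(\int g(x\wedge z)^2\,d\Lambda(x)\Bigr)^2d\Lambda(z)\lesssim\Psi_n .
\]
The function $K(z)=\int g(x\wedge z)\,d\Lambda(x)$ is localized. By Cauchy--Schwarz and then $Kg^2\le K^2+g^4$,
\begin{align*}
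T_1&\le\int\Bigl(\int g(x)g(x\wedge z)\,d\Lambda(x)\Bigr)^2d\Lambda(z)\le\iint K(z)\,g(x)^2\,g(x\wedge z)\,d\Lambda^2\\
&\le\int(K^3+Kg^4)\,d\Lambda\lesssim\Psi_n .
\end{align*}
\end{proof}

\begin{Lemma}\label{lem:J1}
$J_1\gtrsim\Psi_n$.
\end{Lemma}
\begin{proof}
Almost surely $N_x\ge1$ implies $I_x=1$, so $(\nabla_xM)^2\ge N_x(N_x-1)/2$. By the Mecke formula,
\[
J_1\ge\frac12\iint_{z,w\text{ incomparable}}e^{-nF(z)-nF(w)}\,nF(z\vee w)\,d\Lambda(w)\,d\Lambda(z).
\]
For $z$ in the interior of $D_+$, write $\alpha=\alpha(z)$ and restrict $w$ to the box
\[
z_1-\frac{\alpha_1}{2d}<w_1<z_1,\qquad z_i<w_i<z_i+\frac{\alpha_i}{2d}\quad(i\ge2).
\]
These $w$ are incomparable with $z$. Since $|2w-z|\le z+\alpha/d\in D$, Lemma~\ref{lem:shrink} gives $f(w)\ge2^{-d}f(z)$. So the box has $\Lambda$-measure $\gtrsim nF(z)$. Shrinking towards $z+\alpha/d$ also gives
\[
F(w)\le F(z-\alpha/d)\le4^dF(z),\qquad F(z\vee w)\ge F(z+\alpha/(2d))\ge4^{-d}F(z).
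\]
Thus $J_1\gtrsim\int_{D_+}(nF)^2e^{-CnF}d\Lambda$, which is $\gtrsim\Psi_n$ by Corollary~\ref{cor:mean}.
\end{proof}

\begin{proof}of Theorem~\ref{thm:clt}(b) and (c).
Lemmas \ref{lem:moments} and \ref{lem:J1}, with \eqref{eq:poincare} and \eqref{eq:lps}, give
\begin{equation}\label{eq:poisson}
\sigma^2\asymp\Psi_n,\qquad d_W\bigl((M-\E M)/\sigma,\mathcal N\bigr)\lesssim\Psi_n^{-1/2}.
\end{equation}
Set $\varepsilon=n^{-1/2+1/(4d)}$. Let $X_1,X_2,\dots$ be IID with law $\mu$. Let $n_-$ and $n_+-n_-$ be Poisson variables with means $(1-\varepsilon)n$ and $2\varepsilon n$, independent of each other and of the $X_i$. From now on $M$, $Z_x$, $g$ and $\sigma$ refer to $\mathcal P=\{X_1,\dots,X_{n_-}\}$. By Lemma~\ref{lem:double}, $\Psi_{(1-\varepsilon)n}\asymp\Psi_n$, so \eqref{eq:poisson} holds for this process.

Suppose $n_-\le n\le n_+$. In passing from $\mathcal P$ to $\{X_1,\dots,X_n\}$, each new maximum is a new point undominated by $\mathcal P$, and each lost maximum is dominated by a new point. Hence
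\[
|M_n-M|\le Y:=\sum_{n_-<i\le n_+}Z_{X_i}.
\]
The points in this sum form a Poisson process of intensity $2\varepsilon n\mu$, independent of $\mathcal P$. Using Corollary~\ref{cor:loc} and then $\Psi_n\lesssim n^{1-1/d}$,
\[
\E Y^2\le2\varepsilon n\int g^2\,d\mu+\Bigl(2\varepsilon n\int g\,d\mu\Bigr)^2\lesssim\varepsilon\Psi_n+\varepsilon^2\Psi_n^2\lesssim n^{-1/(2d)}\Psi_n .
\]
The event $n_-\le n\le n_+$ fails with probability at most $2\exp(-cn^{1/(2d)})$, and always $|M_n-M|\le n+n_-$. Since $\Psi_n\gtrsim1$, Cauchy--Schwarz shows that the failure event is negligible, and
\[
\E(M_n-M)^2\lesssim n^{-1/(2d)}\sigma^2 .
\]
It follows that $\sqrt{\Var M_n}=\sigma(1+O(n^{-1/(4d)}))$, which proves (b). It also follows that the standardized versions of $M_n$ and $M$ differ by $O(n^{-1/(4d)})$ in $L^2$. Together with \eqref{eq:poisson}, this proves (c).
\end{proof}

\begin{proof}of Lemma~\ref{lem:nbhd}.
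We have $F(x_+\wedge y)\le F(x\wedge y)$ and $F(x_+)\asymp F(x)$. So we may assume $x\ge0$, and then $x\in D_+$. Put $\alpha=\alpha(x)$ and $z=x+\alpha/d\in D$. For $y\in D$ let
\[
w=x\wedge y,\qquad\rho_i=\frac{z_i-w_i}{z_i-x_i}\ge1 .
\]
Since $|w|\le|y|$, we have $|w|\in D$, and so $\alpha_i(w_+)\ge(w_+)_i-w_i$. Since $w_+\le x$, we also have $\alpha_i(w_+)\ge\alpha_i+x_i-(w_+)_i$. Adding these gives $2\alpha_i(w_+)\ge z_i-w_i=\rho_i\alpha_i/d$. By Lemma~\ref{lem:box},
\[
F(w)\ge F(w_+)\gtrsim f(w_+)A(w_+)\gtrsim f(x)A(x)\prod_i\rho_i\gtrsim F(x)\prod_i\rho_i .
\]
Hence $F(w)\le t$ forces $\rho_i\lesssim t/F(x)$ for every $i$.

Classify the points $y\in D$ with $F(x\wedge y)\le t$ by the vector $(\lfloor\log_2\rho_i\rfloor)_i$. There are $O\bigl((1+\ln_+(t/F(x)))^d\bigr)$ classes. Fix a member $y^0$ of a class and let $w^0=x\wedge y^0$. Every member $y$ of that class satisfies $z-w\le2(z-w^0)$, so $y\ge w\ge2w^0-z$. By Lemma~\ref{lem:shrink}, the class therefore has measure at most $F(2w^0-z)\le4^dF(w^0)\le4^dt$.
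\end{proof}

\section{Conclusion}

We have found the order of the mean and of the variance of the number of maxima under $\BB pq$ for all $d$, $p$, $q$ and $\delta$, and proved asymptotic normality uniformly in $\delta$. Some questions are not settled here.
\begin{itemize}
\item Our estimates are tight up to constant factors. We do not compute the leading constants.
\item The term $n^{-1/(4d)}$ in Theorem~\ref{thm:clt}(c) arises only in passing from Poisson to fixed-size samples. We do not know whether it can be removed.
\item The remaining problem of \cite{DG18}, on the size of the convex hull under these distributions, is not addressed.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BDHT} Z.-D. Bai, L. Devroye, H.-K. Hwang and T.-H. Tsai. Maxima in hypercubes. \emph{Random Structures Algorithms} 27 (2005), 290--309.
\bibitem{BHLT} Z.-D. Bai, H.-K. Hwang, W.-Q. Liang and T.-H. Tsai. Limit theorems for the number of maxima in random samples from planar regions. \emph{Electron. J. Probab.} 6 (2001), paper 3.
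\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.
\bibitem{BS} O. Barndorff-Nielsen and M. Sobel. On the distribution of the number of admissible points in a vector random sample. \emph{Theory Probab. Appl.} 11 (1966), 249--269.
\bibitem{Bar00} Yu. Baryshnikov. Supporting-points processes and some of their applications. \emph{Probab. Theory Related Fields} 117 (2000), 163--182.
\bibitem{Bar07} Yu. Baryshnikov. On expected number of maximal points in polytopes. \emph{Proc. AofA 2007}, 227--236.
\bibitem{BKST} J. L. Bentley, H. T. Kung, M. Schkolnick and C. D. Thompson. On the average number of maxima in a set of vectors and applications. \emph{J. ACM} 25 (1978), 536--543.
\bibitem{BM} C. Bhattacharjee and I. Molchanov. Gaussian approximation for sums of region-stabilizing scores. \emph{Electron. J. Probab.} 27 (2022). arXiv:2101.05103.
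\bibitem{DS} V. Damerow and C. Sohler. Extreme points under random noise. \emph{Proc. ESA 2004}, 264--274.
\bibitem{DG18} J. D\'iaz and M. Golin. Smoothed analysis of the expected number of maximal points in two dimensions. arXiv:1807.06845 (2018).
\bibitem{DG19} J. D\'iaz and M. Golin. The expected number of maximal points of the convolution of two 2-D distributions. \emph{Proc. APPROX/RANDOM 2019}, LIPIcs 145, 35:1--35:14.
\bibitem{Dwyer} R. A. Dwyer. Kinder, gentler average-case analysis for convex hulls and maximal vectors. \emph{SIGACT News} 21 (1990), 64--71.
\bibitem{Golin} M. J. Golin. Maxima in convex regions. \emph{Proc. SODA 1993}, 352--360.
\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29 (2019), 931--993.
\bibitem{LPS} G. Last, G. Peccati and M. Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723. arXiv:1401.7568.
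\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{SY} T. Schreiber and J. E. Yukich. Variance asymptotics and central limit theorems for generalized growth processes with applications to convex hulls and maximal points. \emph{Ann. Probab.} 36 (2008), 363--396.
\bibitem{ST} M. Schulte and V. Trapp. Lower bounds for variances of Poisson functionals. \emph{Electron. J. Probab.} 29 (2024). arXiv:2212.11896.
\end{thebibliography}
\end{document}
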